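\documentclass[11pt]{article}
\usepackage[UKenglish]{babel}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vech}{\operatorname{vech}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Cp}[1]{\mathcal{C}^{#1}_{\uparrow}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\cp}{\overset{P}{\to}}
\newcommand{\cl}{\overset{\mathcal{L}}{\to}}
\allowdisplaybreaks[1]

\title{A short proof of joint asymptotic normality\\ for ergodic diffusions plus noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

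\begin{document}
\maketitle

\begin{abstract}
Nakakita and Uchida showed that, for an ergodic diffusion observed with noise, the adaptive estimators of the noise variance, the diffusion parameter and the drift parameter are jointly asymptotically normal and asymptotically independent. We give a short, self-contained proof. One martingale identity reduces the limiting covariance to a variance and a lag-one covariance in a model with constant coefficients, and one proposition treats both quasi-likelihoods, consistency included. The proof needs only two derivatives of the coefficients, and the noise need not be symmetric.
\end{abstract}

\section{Introduction}

Let $X$ be an ergodic diffusion in $\R^d$ solving
\begin{equation}\label{sde}
\dd X_t=b(X_t,\beta)\,\dd t+a(X_t,\alpha)\,\dd w_t,\qquad X_0=x_0,
\end{equation}
with an $r$-dimensional standard Wiener process $w$ independent of $x_0$. The coefficients are known up to $\alpha\in\Theta_1\subset\R^{m_1}$ and $\beta\in\Theta_2\subset\R^{m_2}$. Both parameter sets are compact and convex, and the true values $\alpha^\star$, $\beta^\star$ are interior points. The data are
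\[
Y_{ih_n}=X_{ih_n}+\Lambda^{1/2}\varepsilon_{ih_n},\qquad i=0,\ldots,n,
\]
where the $\varepsilon_{ih_n}$ are standardised i.i.d.\ vectors, $h_n\to0$ and $nh_n\to\infty$. The positive semi-definite matrix $\Lambda$ is also unknown, and its true value is $\Lambda_\star$.

Nakakita and Uchida \cite{NU} estimate $\Lambda$, $\alpha$ and $\beta$ in turn, the last two by maximising quasi-likelihoods built from local means of the data. Their main result, \cite[Theorem 3]{NU}, is a joint central limit theorem for the three estimators, each at its own rate. Our purpose is to prove it more simply.

Without noise, quasi-likelihood estimation of ergodic diffusions is well understood; see \cite{K97,Y11,UY12}. Noisy observation on a fixed time interval is studied in \cite{GJ01,JLMPV}. Favetto \cite{Fa14,Fa16} used local means in the ergodic setting, building on Gloter's work on integrated diffusions \cite{Gl00,Gl06}. The proof in \cite{NU}, of which \cite{NU17} gives further details, starts from multidimensional versions of their expansions. It splits the quadratic statistic into seven sums, regroups the three leading ones as martingales, and computes their conditional covariances pair by pair. Three uniform laws of large numbers, separate consistency proofs and an analysis of the mixed derivatives of the quasi-likelihoods complete the argument. The later papers \cite{NU18,KNU} obtain convergence of moments under additional assumptions. We know of no shorter proof of the limit theorem itself.

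Our proof rests on three observations.
\begin{enumerate}
\item If each increment of local means, and its square, is centred at its \emph{exact} conditional mean, no remainder enters the random part of the scores. The conditional means come from It\^o's isometry.
\item A centred term $Z_j$ involves two blocks of data, and the limiting variance of the sum is the average of the conditional means of $Z_j^2+2Z_jZ_{j+1}$. These are needed only up to $o(1)$, so the coefficients can be frozen. The whole covariance matrix then comes from one short computation.
\item Each quasi-likelihood is affine in one statistic, the increment or its square. One proposition therefore gives the rate and the linear expansion of both estimators, with any consistent estimator of the nuisance parameter plugged in.
\end{enumerate}
The devices behind these steps are known. Writing an increment of local means as a weighted integral is the starting point of pre-averaging \cite{JLMPV}. Separating a sum into its conditional means and a centred part is standard since \cite{GeJ93}. The martingale approximation in Lemma \ref{clt} is Gordin's \cite{Go69}, and the regroupings in \cite{NU} are special cases of it. The use of Sobolev's inequality and quadratic identifiability, one parameter at a time, follows Yoshida \cite{Y11,Y21}. Our contribution is the arrangement that removes the expansions and the term-by-term calculations. We use no lemma from the statistical papers cited above. Apart from basic stochastic calculus, we rely on the inequalities of Burkholder and Morrey and on McLeish's central limit theorem, each stated where it is used.

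Section 2 fixes the notation and assumptions, and Section 3 states the results. Section 4 gives an example, Section 5 concludes, and Section 6 contains the proofs.

\section{Local means, notations and assumptions}

\subsection{Local means}

Write $n=k_np_n$, $\Delta_n=p_nh_n$ and $T_n=k_n\Delta_n=nh_n$. Under the true parameters the noise is $\eta_i:=\Lambda_\star^{1/2}\varepsilon_{ih_n}$. The local means of the data and of the noise are
\[
\bar Y_j:=\frac1{p_n}\sum_{i=0}^{p_n-1}Y_{j\Delta_n+ih_n},\qquad
\bar\eta_j:=\frac1{p_n}\sum_{i=0}^{p_n-1}\eta_{jp_n+i}.
\]
Their increments satisfy the exact identity
\begin{equation}\label{tent}
\bar Y_{j+1}-\bar Y_j=\int\phi_j(t)\,\dd X_t+\bar\eta_{j+1}-\bar\eta_j,\qquad
\phi_j:=\frac1{p_n}\sum_{i=0}^{p_n-1}\mathbf 1_{(j\Delta_n+ih_n,\,(j+1)\Delta_n+ih_n]}.
\end{equation}
On the $2p_n$ consecutive intervals of length $h_n$ that start at $j\Delta_n$, the function $p_n\phi_j$ takes the values $1,2,\ldots,p_n,p_n-1,\ldots,0$. It vanishes elsewhere. Summation gives
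\begin{equation}\label{weights}
\int\phi_j=\Delta_n,\qquad
\int\phi_j^2=\Big(\frac23+\frac1{3p_n^2}\Big)\Delta_n,\qquad
\int\phi_j\phi_{j+1}=\Big(\frac16-\frac1{6p_n^2}\Big)\Delta_n.
\end{equation}

\subsection{Notations and assumptions}

The following notation is used throughout.
\begin{enumerate}
\item For vectors and matrices, $M^{\otimes2}:=MM^T$, $\ip{M}{M'}:=\tr(M^TM')$ and $\|M\|:=\ip{M}{M}^{1/2}$. Components are written as superscripts in parentheses, and $\vech$ is half-vectorisation.
\item $A(x,\alpha):=a(x,\alpha)^{\otimes2}$. An omitted parameter takes its true value, as in $a(x)$, $b(x)$ and $A(x)$.
\item $\Cp m$ is the class of functions of $x\in\R^d$, and possibly of a parameter in a compact set, whose derivatives of orders $0,\ldots,m$ in all variables are continuous and bounded by $C(1+\|x\|)^C$. Constants $C$ may change from line to line.
\item For the tuning parameter $\tau\in(1,2]$ in (BH) below, $\rho:=\mathbf 1_{\{2\}}(\tau)$ and $A^\tau(x,\alpha):=A(x,\alpha)+3\rho\Lambda_\star$.
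\item With $\nu_0$ the invariant law of $X$ and $\nu_0(g):=\int g\,\dd\nu_0$,
\begin{align*}
\mathbb Y_1^\tau(\alpha)&:=-\frac12\nu_0\Big(\tr\big(A^\tau(\cdot,\alpha)^{-1}A^\tau(\cdot)-I_d\big)+\log\frac{\det A^\tau(\cdot,\alpha)}{\det A^\tau(\cdot)}\Big),\\
\mathbb Y_2(\beta)&:=-\frac12\nu_0\Big(\ip{A(\cdot)^{-1}}{(b(\cdot,\beta)-b(\cdot))^{\otimes2}}\Big).
\end{align*}
\item $W_1$ is the matrix, indexed in the order of $\vech$, with entries
\[
W_1^{(l_1,l_2),(l_3,l_4)}:=\operatorname{cum}\big(\eta_0^{(l_1)},\ldots,\eta_0^{(l_4)}\big)
+\frac32\big(\Lambda_\star^{(l_1,l_3)}\Lambda_\star^{(l_2,l_4)}+\Lambda_\star^{(l_1,l_4)}\Lambda_\star^{(l_2,l_3)}\big),
\]
where $\operatorname{cum}$ is the joint cumulant. For functions $B,B'$ whose values are symmetric matrices,
\[
W_2^{(\tau)}(B,B'):=\nu_0\big(\tr\{BAB'A+4\rho\,BAB'\Lambda_\star+12\rho\,B\Lambda_\star B'\Lambda_\star\}\big).
\]
\end{enumerate}

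Our assumptions are these.
\begin{enumerate}
\item[(B1)] $a,b\in\Cp2$, and $X$ is a strong solution of \eqref{sde} at the true parameters.
\item[(B2)] $T^{-1}\int_0^Tg(X_t)\,\dd t\cp\nu_0(g)$ as $T\to\infty$ for every bounded continuous $g$, and $\nu_0$ has moments of all orders.
\item[(B3)] $\sup_{t\ge0}\E\|X_t\|^q<\infty$ for every $q>0$.
\item[(B4)] The $\varepsilon_{ih_n}$ are i.i.d.\ and independent of $(x_0,w)$. Their law does not depend on $n$ and has mean zero, variance $I_d$ and moments of all orders.
\item[(B5)] $\inf_{x,\alpha}\det A(x,\alpha)>0$.
\item[(B6)] For some $\chi>0$, $\mathbb Y_1^\tau(\alpha)\le-\chi\|\alpha-\alpha^\star\|^2$ on $\Theta_1$ and $\mathbb Y_2(\beta)\le-\chi\|\beta-\beta^\star\|^2$ on $\Theta_2$.
\item[(BH)] $h_n=p_n^{-\tau}$ with $\tau\in(1,2]$, $p_n\to\infty$ and $T_n\to\infty$.
\end{enumerate}
Under (BH) we have $\Delta_n\to0$, $k_n\to\infty$ and
\begin{equation}\label{rho}
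\rho_n:=\frac1{p_n\Delta_n}=\Delta_n^{\frac{2-\tau}{\tau-1}}\le1,\qquad\rho_n\to\rho.
\end{equation}

\begin{remark}\label{compare}
These conditions follow from (A1)--(A7) and (AH) of \cite{NU}. That paper also requires four derivatives, and noise with independent, symmetric components. When the components are independent, the cumulant in $W_1$ equals
\[
\sum_{i=1}^d\big(\E|\varepsilon_0^{(i)}|^4-3\big)\prod_{s=1}^4(\Lambda_\star^{1/2})^{(l_s,i)},
\]
so $W_1$ is the matrix defined there. We allow $\Lambda_\star$ to be singular or zero.
\end{remark}

\section{Main results}

The estimators are those of \cite{NU}. The first one is
\[
\hat\Lambda_n:=\frac1{2n}\sum_{i=0}^{n-1}\big(Y_{(i+1)h_n}-Y_{ih_n}\big)^{\otimes2}.
\]

\begin{lemma}\label{noise}
Under (B1), (B3), (B4) and $h_n\to0$, we have $\hat\Lambda_n-\Lambda_\star=O_P(n^{-1/2}+h_n)$.
\end{lemma}

With $A_n^\tau(x,\alpha,\Lambda):=A(x,\alpha)+3\rho_n\Lambda$, the quasi-likelihoods are
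\begin{align*}
\mathbb H_{1,n}^\tau(\alpha|\Lambda)&:=-\frac12\sum_{j=1}^{k_n-2}\Big\{\frac3{2\Delta_n}\ip{A_n^\tau(\bar Y_{j-1},\alpha,\Lambda)^{-1}}{(\bar Y_{j+1}-\bar Y_j)^{\otimes2}}\\
&\hspace{6cm}+\log\det A_n^\tau(\bar Y_{j-1},\alpha,\Lambda)\Big\},\\
\mathbb H_{2,n}(\beta|\alpha)&:=-\frac1{2\Delta_n}\sum_{j=1}^{k_n-2}\ip{A(\bar Y_{j-1},\alpha)^{-1}}{\big(\bar Y_{j+1}-\bar Y_j-\Delta_nb(\bar Y_{j-1},\beta)\big)^{\otimes2}}.
\end{align*}
Let $\hat\alpha_n$ be any measurable maximiser of $\mathbb H_{1,n}^\tau(\cdot|\hat\Lambda_n)$ on $\Theta_1$, and $\hat\beta_n$ any measurable maximiser of $\mathbb H_{2,n}(\cdot|\hat\alpha_n)$ on $\Theta_2$. Their consistency, \cite[Theorem 2]{NU}, comes out of our proof with rates.

\begin{theorem}\label{cons}
Under (B1)--(B6) and (BH),
\[
\hat\alpha_n-\alpha^\star=O_P(k_n^{-1/2}+\Delta_n),\qquad
\hat\beta_n-\beta^\star=O_P(T_n^{-1/2}+\Delta_n^{1/2}).
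\]
\end{theorem}

To describe the limit law, define at the true parameters
\[
B_i:=\tfrac34(A^\tau)^{-1}(\partial_{\alpha^{(i)}}A)(A^\tau)^{-1},\qquad f_i:=A^{-1}\partial_{\beta^{(i)}}b,
\]
and the matrices
\begin{gather*}
\mathcal I^{(2,2),\tau}:=\big[W_2^{(\tau)}(B_i,B_{i'})\big]_{i,i'},\qquad
\mathcal I^{(3,3)}=\mathcal J^{(3,3)}:=\big[\nu_0(f_i^TAf_{i'})\big]_{i,i'},\\
\mathcal J^{(2,2),\tau}:=\Big[\tfrac12\nu_0\big(\tr\{(A^\tau)^{-1}(\partial_{\alpha^{(i)}}A)(A^\tau)^{-1}(\partial_{\alpha^{(i')}}A)\}\big)\Big]_{i,i'},\\
\mathcal I^\tau:=\operatorname{diag}\{W_1,\mathcal I^{(2,2),\tau},\mathcal I^{(3,3)}\},\qquad
\mathcal J^\tau:=\operatorname{diag}\{I_{d(d+1)/2},\mathcal J^{(2,2),\tau},\mathcal J^{(3,3)}\}.
\end{gather*}

\begin{theorem}\label{main}
Under (B1)--(B6), (BH) and $k_n\Delta_n^2\to0$,
\[
\Big[\sqrt n\,\vech(\hat\Lambda_n-\Lambda_\star),\ \sqrt{k_n}(\hat\alpha_n-\alpha^\star),\ \sqrt{T_n}(\hat\beta_n-\beta^\star)\Big]
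\cl N\big(\mathbf 0,(\mathcal J^\tau)^{-1}\mathcal I^\tau(\mathcal J^\tau)^{-1}\big).
\]
\end{theorem}

\begin{remark}
By Remark \ref{compare}, this contains \cite[Theorem 3]{NU} in every dimension and for all $\tau\in(1,2]$. Skewness of the noise might be expected to correlate $\hat\Lambda_n$ with $\hat\beta_n$. It does not, because the noise terms in \eqref{tent} telescope.
\end{remark}

\section{Example}

Let $d=1$ and $\dd X_t=-\beta X_t\,\dd t+\sqrt\alpha\,\dd w_t$, where $x_0$ is constant and $\Theta_1,\Theta_2$ are compact intervals in $(0,\infty)$. Let $\varepsilon_0+1$ be standard exponential, a skewed law that \cite{NU} excludes. Conditions (B1)--(B6) hold. In Theorem \ref{main} the three limits are independent, with variances
\[
9\Lambda_\star^2,\qquad
\tfrac94\big((\alpha^\star)^2+4\rho\,\alpha^\star\Lambda_\star+12\rho\,\Lambda_\star^2\big),\qquad
2\beta^\star.
\]

\section{Conclusion}

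The joint limit theorem requires only two features of the increments of local means. Their first two conditional moments are known up to $O(\Delta_n)$, and with frozen coefficients they form a stationary, nearly Gaussian, one-dependent sequence. The first feature controls the bias and the second determines the covariance. We have not treated the noise-detection test of \cite{NU} or the convergence of moments in \cite{NU18}.

\section{Proofs}

We assume (B1)--(B6) and (BH), except in the proof of Lemma \ref{noise}. The condition $k_n\Delta_n^2\to0$ enters only in the final proof. We use the following conventions.
\begin{enumerate}
\item We drop the subscript $n$ from $h,p,k,\Delta,T$, and $\sum_j$ runs over $1\le j\le k-2$. We may suppose that $\eta_i$ is defined for all $i\ge0$.
\item $\cH_j:=\sigma(x_0;\ w_s,\,s\le j\Delta;\ \eta_i,\,i<jp)$ and $\E_j:=\E[\,\cdot\,|\cH_j]$. Stochastic integrals are taken in the filtration of $(x_0,w)$ enlarged at time $0$ by the whole noise sequence. In it $w$ is still a Wiener process.
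\item $x_j:=X_{j\Delta}$, $y_j:=\bar Y_{j-1}$ and $U_j:=\Delta^{-1/2}(\bar Y_{j+1}-\bar Y_j)$. Thus $x_j,y_j$ are $\cH_j$-measurable and $U_j$ is $\cH_{j+2}$-measurable.
\item $Z=\cO(\delta_n)$ means that $\|Z\|_{L^q}\le C(q)\delta_n$ for every $q\ge1$, uniformly in $n$ and in any other index, such as $j$, $t$ or a parameter value. These orders multiply by H\"older's inequality, and they are preserved by conditioning and by averaging. A function of polynomial growth maps $\cO(1)$ to $\cO(1)$.
\end{enumerate}

\subsection{Sums of terms involving two blocks}

\begin{lemma}\label{burk}
Let $(\mathcal F_i)$ be a filtration, $Z_i$ be $\mathcal F_{i+2}$-measurable and $q\ge2$. Then
\[
\Big\|\sum_{i=1}^L\big(Z_i-\E[Z_i|\mathcal F_i]\big)\Big\|_{L^q}\le C(q)\sqrt L\,\max_{i\le L}\|Z_i\|_{L^q}.
\]
\end{lemma}

\begin{proof}
The terms with even $i$ are martingale differences, and so are those with odd $i$. Apply to each group Burkholder's inequality $\|\sum D_i\|_{L^q}^2\le C(q)\|\sum D_i^2\|_{L^{q/2}}$ for martingale differences \cite[Theorem 2.10]{HH}, followed by Minkowski's inequality.
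\end{proof}

\begin{lemma}\label{clt}
Let $Z_j=\cO(1)$ be real and $\cH_{j+2}$-measurable, with $\E_jZ_j=0$. If
\[
\frac1k\sum_j\E_j\big[Z_j^2+2Z_jZ_{j+1}\big]\cp\sigma^2
\]
for a constant $\sigma^2$, then $k^{-1/2}\sum_jZ_j\cl N(0,\sigma^2)$.
\end{lemma}

\begin{proof}
Put $P_j:=\E_{j+1}Z_j$ and $D_j:=Z_j-P_j+P_{j+1}$. Then $D_j=\cO(1)$ is $\cH_{j+2}$-measurable, $\E_{j+1}D_j=0$, and $\sum_jZ_j=\sum_jD_j+\cO(1)$. We have
\[
\E_j(Z_j-P_j)^2=\E_j[Z_j^2-P_j^2],\qquad
\E_j[Z_jP_{j+1}]=\E_j[Z_jZ_{j+1}],\qquad
\E_j[P_jP_{j+1}]=0.
\]
Hence the $\cH_{j+2}$-measurable variable $Q_j:=D_j^2+P_j^2-P_{j+1}^2$ satisfies
\[
\E_jQ_j=\E_j[Z_j^2+2Z_jZ_{j+1}].
\]
Lemma \ref{burk} gives $k^{-1}\sum_jQ_j\cp\sigma^2$. As the squares $P_j^2$ telescope, $k^{-1}\sum_jD_j^2\cp\sigma^2$. Moreover, $\E\max_jD_j^2/k\le k^{-1}(\sum_j\E D_j^4)^{1/2}\to0$.

By \cite[Theorem 2.3]{Mc74}, the row sums of a martingale difference array converge in law to $N(0,1)$ if the largest term tends to $0$ in $L^2$ and the sum of squares tends to $1$ in probability. This proves the claim for $\sigma^2>0$. If $\sigma^2=0$, then $k^{-1}\E(\sum_jD_j)^2=\E[k^{-1}\sum_jD_j^2]\to0$ by uniform integrability.
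\end{proof}

\subsection{Characteristics of local means}

By (B1) and (B3), $a(X_t)$ and $b(X_t)$ are $\cO(1)$. The Burkholder--Davis--Gundy inequality therefore gives
\begin{equation}\label{incr}
\|X_t-X_s\|_{L^q}\le C(q)|t-s|^{1/2}\qquad\text{for bounded }|t-s|.
\end{equation}
By Lemma \ref{burk} and \eqref{rho}, $\bar\eta_j=\cO(p^{-1/2})=\cO(\sqrt\Delta)$. In particular $y_j=\cO(1)$.

\begin{lemma}\label{local}
\begin{enumerate}
\item[(i)] If $g\in\Cp1$ and $(j-1)\Delta\le t\le(j+3)\Delta$, then $g(X_t)-g(y_j)=\cO(\sqrt\Delta)$.
\item[(ii)] Let $V=\bar Y_j$, or $V=X_t$ with $j\Delta\le t\le(j+2)\Delta$. If $g\in\Cp2$, then $\E_jg(V)=g(x_j)+\cO(\Delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bounds above give $X_t-y_j=\cO(\sqrt\Delta)$, and (i) follows from the mean value theorem. Likewise $V-x_j=\cO(\sqrt\Delta)$. Only the drift contributes to $\E_j[V-x_j]$, which is therefore $\cO(\Delta)$. Now take $\E_j$ in Taylor's formula $g(V)=g(x_j)+\partial_xg(x_j)(V-x_j)+\cO(\Delta)$.
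\end{proof}

\begin{proposition}\label{moments}
We have $U_j=\cO(1)$ and
\[
\E_jU_j=\sqrt\Delta\,b(y_j)+\cO(\Delta),\qquad
\E_jU_j^{\otimes2}=\tfrac23\big(A(x_j)+3\rho_n\Lambda_\star\big)+\cO(\Delta).
\]
\end{proposition}

\begin{proof}
By \eqref{tent}, \eqref{weights} and Lemma \ref{local}(i),
\begin{equation}\label{U}
U_j=M_j+\sqrt\Delta\,b(y_j)+\cO(\Delta),\qquad
M_j:=\Delta^{-1/2}\Big(\int\phi_j(t)a(X_t)\,\dd w_t+\bar\eta_{j+1}-\bar\eta_j\Big).
\end{equation}
Here $M_j=\cO(1)$ and $\E_jM_j=0$, which gives the first two claims. It also gives $\E_jU_j^{\otimes2}=\E_jM_j^{\otimes2}+\cO(\Delta)$, since $b(y_j)$ is $\cH_j$-measurable. The stochastic integral and the noise in $M_j$ are conditionally uncorrelated, so It\^o's isometry yields
\[
\E_jM_j^{\otimes2}=\frac1\Delta\int\phi_j(t)^2\,\E_jA(X_t)\,\dd t+2\rho_n\Lambda_\star.
\]
Conclude by Lemma \ref{local}(ii), \eqref{weights} and $p^{-2}\le\Delta$.
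\end{proof}

The quasi-likelihood evaluates $A$ at $y_j$ rather than at $x_j$. The error is $\cO(\sqrt\Delta)$ in each term, but it is smaller on average.

\begin{lemma}\label{lag}
If $B\in\Cp1$ is matrix-valued, then $k^{-1}\sum_j\ip{B(y_j)}{A(x_j)-A(y_j)}=\cO(\Delta)$. The function $B$ may depend on $n$ if its growth bounds do not.
\end{lemma}

\begin{proof}
By Lemma \ref{local}(i), the $j$th term is $Z_j+\cO(\Delta)$, where
\[
Z_j:=\ip{B(x_{j-1})}{A(x_j)-A(y_j)}=\cO(\sqrt\Delta)
\]
is $\cH_j$-measurable. Lemma \ref{local}(ii) at index $j-1$, applied to $V=x_j$ and to $V=y_j$, gives $\E_{j-1}Z_j=\cO(\Delta)$. By Lemma \ref{burk} the average is $\cO(\Delta+\sqrt{\Delta/k})$, and $\sqrt{\Delta/k}=\Delta/\sqrt T$.
\end{proof}

\subsection{Uniform law of large numbers}

\begin{lemma}\label{lln}
If $F\in\Cp0$ is defined on $\R^d\times\cD$ with $\cD$ compact, then
\[
\sup_{s\in\cD}\Big|\frac1k\sum_jF(y_j,s)-\nu_0(F(\cdot,s))\Big|\cp0.
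\]
\end{lemma}

\begin{proof}
For smooth $g$ with compact support, Lemma \ref{local}(i) and (B2) give
\[
\frac1k\sum_jg(y_j)=\frac1T\int_0^Tg(X_t)\,\dd t+\cO(\sqrt\Delta+k^{-1})\cp\nu_0(g).
\]
Let $|F|\le C(1+\|x\|)^C$, put $G(x):=(1+\|x\|)^{C+1}$, and fix $\delta>0$. Outside a large ball $|F|\le\delta G/2$, and $F$ is uniformly continuous on compact sets. So there are finitely many smooth, compactly supported $g$ such that each $F(\cdot,s)$ satisfies $|F(\cdot,s)-g|\le\delta G$ for one of them. The supremum is thus at most $o_P(1)+\delta\{k^{-1}\sum_jG(y_j)+\nu_0(G)\}$. The expression in braces is bounded in $L^1$, and $\delta$ is arbitrary.
\end{proof}

\subsection{Asymptotic normality}

The noise enters $\hat\Lambda_n$ through
\[
\zeta_i:=\vech\big(\eta_i^{\otimes2}-\Lambda_\star-\tfrac12(\eta_i\eta_{i+1}^T+\eta_{i+1}\eta_i^T)\big),\qquad
R_j:=p^{-1/2}\sum_{i=jp}^{(j+1)p-1}\zeta_i.
\]
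Since $\E[\zeta_i|\eta_l,\,l>i]=0$, the $\zeta_i$ are centred and uncorrelated. The terms $\eta_i^{\otimes2}$ and $\frac12(\eta_i\eta_{i+1}^T+\eta_{i+1}\eta_i^T)$ are also uncorrelated, and adding their variances gives $\operatorname{Var}\zeta_i=W_1$. The variable $R_j$ is $\cH_{j+2}$-measurable and independent of $\cH_j$, and it is $\cO(1)$ by Lemma \ref{burk}.

\begin{proposition}\label{joint}
Let $u\in\R^{d(d+1)/2}$, and let $B,f\in\Cp1$ take values in the symmetric $d\times d$ matrices and in $\R^d$ respectively. Put
\[
Z_j:=\ip u{R_j}+\ip{B(y_j)}{U_j^{\otimes2}-\E_jU_j^{\otimes2}}+\ip{f(y_j)}{U_j-\E_jU_j}.
\]
Then $k^{-1/2}\sum_jZ_j\cl N\big(0,\ u^TW_1u+W_2^{(\tau)}(B,B)+\nu_0(f^TAf)\big)$.
\end{proposition}

\begin{proof}
The $Z_j$ are $\cO(1)$ and $\cH_{j+2}$-measurable, and $\E_jZ_j=0$. By Lemma \ref{clt}, it remains to evaluate $\E_j[Z_j^2+2Z_jZ_{j+1}]$.

\textbf{(Step 1): freezing the coefficients.} For $x\in\R^d$ define
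\[
\xi_l(x):=\Delta^{-1/2}\Big(a(x)\int\phi_l\,\dd w+\bar\eta_{l+1}-\bar\eta_l\Big).
\]
By \eqref{weights}, this centred stationary sequence has variance and lag-one covariance
\[
\Gamma_0(x)=\Big(\frac23+\frac1{3p^2}\Big)A(x)+2\rho_n\Lambda_\star,\qquad
\Gamma_1(x)=\Big(\frac16-\frac1{6p^2}\Big)A(x)-\rho_n\Lambda_\star.
\]
Set
\[
\tilde Z_l(x):=\ip u{R_l}+\ip{B(x)}{\xi_l(x)^{\otimes2}-\Gamma_0(x)}+\ip{f(x)}{\xi_l(x)}.
\]
Let $l\in\{j,j+1\}$. By \eqref{U}, Lemma \ref{local}(i) and the Burkholder--Davis--Gundy inequality, $U_l=\xi_l(y_j)+\cO(\sqrt\Delta)$. By Lemma \ref{local}(i) and Proposition \ref{moments}, the quantities $B(y_l)$, $f(y_l)$, $\E_lU_l^{\otimes2}$ and $\E_lU_l$ equal $B(y_j)$, $f(y_j)$, $\Gamma_0(y_j)$ and $0$ up to $\cO(\sqrt\Delta)$. Therefore $Z_l=\tilde Z_l(y_j)+\cO(\sqrt\Delta)$. The pair $(\tilde Z_j(\cdot),\tilde Z_{j+1}(\cdot))$ is independent of $\cH_j$, and its law does not depend on $j$. Hence
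\begin{equation}\label{frozen}
\E_j[Z_j^2+2Z_jZ_{j+1}]=\sigma_n^2(y_j)+\cO(\sqrt\Delta),\qquad
\sigma_n^2(x):=\E\big[\tilde Z_0(x)^2+2\tilde Z_0(x)\tilde Z_1(x)\big].
\end{equation}

\textbf{(Step 2): higher cumulants are negligible.} Fix $x$ and omit it from the notation. Each coordinate of $R_0,R_1,\xi_0,\xi_1$ is a Wiener integral, possibly zero, plus a sum $p^{-1/2}\sum_{i<3p}\psi_i(\eta_i,\eta_{i+1})$. The $\psi_i$ are polynomials of degree at most two whose coefficients are bounded in $n$ and do not depend on $x$. The Wiener integrals are jointly Gaussian and independent of the noise, so they do not contribute to joint cumulants of order $m\in\{3,4\}$.

Expand such a cumulant by multilinearity. A term vanishes when its arguments split into two independent groups, and this happens unless its $m$ indices $i$ lie within distance $m-1$ of each other. There remain $O(p)$ terms, each of size $O(p^{-m/2})$. So all joint cumulants of orders three and four are $O(p^{-1/2})$, uniformly in $x$.

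\textbf{(Step 3): the variance.} A covariance between a linear and a quadratic term of the $\tilde Z_l$ is a combination of third cumulants. For $l=0,1$, the covariance of $\ip B{\xi_0^{\otimes2}}$ and $\ip B{\xi_l^{\otimes2}}$ is $2\tr(B\Gamma_lB\Gamma_l)$ plus a combination of fourth cumulants. By stationarity, the terms of $\sigma_n^2$ that involve both $u$ and $f$ add up to
\[
2\,\E\big[\ip u{R_1}\ip f{\xi_0+\xi_1+\xi_2}\big].
\]
This is zero, because the noise part of $\xi_0+\xi_1+\xi_2$ is $\Delta^{-1/2}(\bar\eta_3-\bar\eta_0)$, whereas $R_1$ depends only on $\eta_p,\ldots,\eta_{2p}$. Consequently, up to an error of at most $Cp^{-1/2}(1+\|x\|)^C$,
\[
\sigma_n^2=u^TW_1u+2\tr(B\Gamma_0B\Gamma_0)+4\tr(B\Gamma_1B\Gamma_1)+f^T(\Gamma_0+2\Gamma_1)f.
\]
Now $\Gamma_0+2\Gamma_1=A$, $\Gamma_0\to\frac23A+2\rho\Lambda_\star$ and $\Gamma_1\to\frac16A-\rho\Lambda_\star$. Using $\rho^2=\rho$, we obtain $|\sigma_n^2(x)-\sigma^2(x)|\le o(1)(1+\|x\|)^C$ with
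\[
\sigma^2:=u^TW_1u+\tr\{BABA+4\rho\,BAB\Lambda_\star+12\rho\,B\Lambda_\star B\Lambda_\star\}+f^TAf.
\]
By \eqref{frozen} and Lemma \ref{lln}, the hypothesis of Lemma \ref{clt} holds with the constant $\nu_0(\sigma^2)$.
\end{proof}

\subsection{Quasi-likelihoods that are affine in a statistic}

Let $\cD_1,\cD_2$ be compact convex Euclidean sets with non-empty interiors, and let $\gamma^\star\in\operatorname{Int}\cD_1$ and $\lambda^\star\in\cD_2$. Here $\gamma\in\cD_1$ is the parameter to be estimated and $\lambda\in\cD_2$ is a nuisance parameter. Consider
\[
\ell(x,z;\gamma,\lambda)=\ip{c(x,\gamma,\lambda)}z+e(x,\gamma,\lambda),\qquad c,e\in\Cp2,
\]
and let $\hat\gamma_n$ maximise $\sum_j\ell(y_j,z_j;\gamma,\hat\lambda_n)$ over $\cD_1$ whenever $\hat\lambda_n\in\cD_2$. Define the centred score and the bias by
\[
S_n(\gamma,\lambda):=\frac{v_n}k\sum_j\partial_\gamma\ip{c(y_j,\gamma,\lambda)}{z_j-\E_jz_j},\qquad
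\mathfrak b_n(\lambda):=\frac1k\sum_j\partial_\gamma\ell(y_j,\E_jz_j;\gamma^\star,\lambda).
\]

\begin{proposition}\label{argmax}
Suppose that, for some $v_n\to\infty$, $\delta_n\to0$ and $\mu\in\Cp0$,
\begin{enumerate}
\item[(a)] $z_j$ is $\cH_{j+2}$-measurable, $z_j-\E_jz_j=\cO(\sqrt k/v_n)$ and $\E_jz_j=\mu(y_j)+\cO(\delta_n)$;
\item[(b)] $\hat\lambda_n\cp\lambda^\star$ and $P(\hat\lambda_n\in\cD_2)\to1$;
\item[(c)] $\mathbb Y(\gamma):=\nu_0\big(\ell(\cdot,\mu;\gamma,\lambda^\star)-\ell(\cdot,\mu;\gamma^\star,\lambda^\star)\big)\le-\chi\|\gamma-\gamma^\star\|^2$ on $\cD_1$.
\end{enumerate}
Then $J:=-\partial_\gamma^2\mathbb Y(\gamma^\star)$ is positive definite and
\[
\hat\gamma_n-\gamma^\star=O_P\big(v_n^{-1}+\|\mathfrak b_n(\hat\lambda_n)\|\big).
\]
If moreover $v_n\mathfrak b_n(\hat\lambda_n)\cp0$, then $Jv_n(\hat\gamma_n-\gamma^\star)=S_n(\gamma^\star,\lambda^\star)+o_P(1)$.
\end{proposition}

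\begin{proof}
By dominated convergence $\mathbb Y$ is twice continuously differentiable. Condition (c) gives $\partial_\gamma\mathbb Y(\gamma^\star)=0$ and $J\ge2\chi I$. On the event $\{\hat\lambda_n\in\cD_2\}$, write $k^{-1}\sum_j\ell(y_j,z_j;\gamma,\hat\lambda_n)=K_n(\gamma)+G_n(\gamma)$, where
\[
K_n(\gamma):=\frac1k\sum_j\ell(y_j,\E_jz_j;\gamma,\hat\lambda_n).
\]
Then $\partial_\gamma K_n(\gamma^\star)=\mathfrak b_n(\hat\lambda_n)$ and, as $\ell$ is affine in $z$, $\partial_\gamma G_n=v_n^{-1}S_n(\cdot,\hat\lambda_n)$.

By Lemma \ref{burk}, $S_n$ and its first derivatives are $\cO(1)$ at each point of $\cD:=\cD_1\times\cD_2$, uniformly in that point. Let $m=\dim\cD$. Morrey's inequality \cite[Theorem 4.12]{AF} states that every continuously differentiable $S$ on the convex body $\cD$ satisfies
\[
\Big(\sup_{\cD}\|S\|+\sup_{s\ne s'}\frac{\|S(s)-S(s')\|}{\|s-s'\|^{1/2}}\Big)^{2m}\le C\int_{\cD}\big(\|S\|^{2m}+\|\partial S\|^{2m}\big).
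\]
Taking expectations shows that the supremum and the $\frac12$-H\"older constant of $S_n$ are $O_P(1)$.

Replacing $\E_jz_j$ by $\mu(y_j)$ changes $\partial_\gamma^2K_n$ by $O_P(\delta_n)$, uniformly in $\gamma$. Lemma \ref{lln} on $\cD$, the uniform continuity of its limit and (b) then give
\[
\omega_n:=\sup_{\cD_1}\|\partial_\gamma^2K_n-\partial_\gamma^2\mathbb Y\|\cp0.
\]
Put $t_n:=\|\hat\gamma_n-\gamma^\star\|$. Apply Taylor's formula to $K_n-\mathbb Y$ and the mean value theorem to $G_n$, along the segment from $\gamma^\star$ to $\hat\gamma_n$. With (c) we get
\[
0\le(K_n+G_n)(\hat\gamma_n)-(K_n+G_n)(\gamma^\star)
\le-\Big(\chi-\frac{\omega_n}2\Big)t_n^2+\Big(\|\mathfrak b_n(\hat\lambda_n)\|+v_n^{-1}\sup_{\cD}\|S_n\|\Big)t_n.
\]
This proves the rate. If $v_n\mathfrak b_n(\hat\lambda_n)\cp0$, then $v_nt_n=O_P(1)$. So $\hat\gamma_n$ is an interior point with probability tending to one, and then
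\[
0=v_n\partial_\gamma(K_n+G_n)(\hat\gamma_n)
=v_n\mathfrak b_n(\hat\lambda_n)-(J+o_P(1))\,v_n(\hat\gamma_n-\gamma^\star)+S_n(\hat\gamma_n,\hat\lambda_n).
\]
By the H\"older bound, the last term is $S_n(\gamma^\star,\lambda^\star)+o_P(1)$.
\end{proof}

\subsection{Proofs of results in Section 3}

\begin{proof}[Proof of Lemma \ref{noise}]
Expand the squares in $\hat\Lambda_n$. By \eqref{incr}, the squared increments of $X$ contribute $\cO(h)$. The cross terms contribute $\cO(\sqrt{h/n})=\cO(h+n^{-1})$, by Lemma \ref{burk} with $\mathcal F_i=\sigma(X;\ \eta_l,\,l<i)$. Finally,
\[
\vech\big(\tfrac12(\eta_{i+1}-\eta_i)^{\otimes2}-\Lambda_\star\big)=\zeta_i+\tfrac12\vech\big(\eta_{i+1}^{\otimes2}-\eta_i^{\otimes2}\big),
\]
and the last term telescopes. Thus
\begin{equation}\label{expLambda}
\vech(\hat\Lambda_n-\Lambda_\star)=\frac1n\sum_{i=0}^{n-1}\zeta_i+\cO(h+n^{-1}).
\end{equation}
The average is $\cO(n^{-1/2})$ by Lemma \ref{burk}.
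\end{proof}

\begin{proof}[Proof of Theorem \ref{cons}]
We apply Proposition \ref{argmax} twice.

\textbf{(Step 1): the diffusion parameter.} Take $\gamma=\alpha$, $\cD_1=\Theta_1$, $z_j=\frac32U_j^{\otimes2}$, $\hat\lambda_n=3\rho_n\hat\Lambda_n$ and
\[
\ell(x,z;\alpha,\lambda)=-\tfrac12\ip{(A(x,\alpha)+\lambda)^{-1}}z-\tfrac12\log\det(A(x,\alpha)+\lambda).
\]
Then $\sum_j\ell(y_j,z_j;\alpha,\hat\lambda_n)=\mathbb H_{1,n}^\tau(\alpha|\hat\Lambda_n)$. Let $\cD_2$ be the set of positive semi-definite $\lambda$ with $\|\lambda\|\le3\|\Lambda_\star\|+1$, viewed in the space of symmetric matrices. On it $\det(A+\lambda)\ge\det A$, so $c,e\in\Cp2$ by (B1), (B5) and Cramer's rule.

Condition (a) holds with $v_n=\sqrt k$, $\mu=A^\tau$ and $\delta_n=\sqrt\Delta+|\rho_n-\rho|$, by Proposition \ref{moments} and Lemma \ref{local}(i). Condition (b) holds with $\lambda^\star=3\rho\Lambda_\star$, by Lemma \ref{noise} and because $\hat\Lambda_n$ is positive semi-definite. Condition (c) is (B6), as $\mathbb Y=\mathbb Y_1^\tau$. Differentiation gives
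\[
\partial_{\alpha^{(i)}}\ell=\ip{\partial_{\alpha^{(i)}}c}{z-A-\lambda},\qquad
\partial_{\alpha^{(i)}}c=\tfrac12(A+\lambda)^{-1}(\partial_{\alpha^{(i)}}A)(A+\lambda)^{-1}.
\]
It follows that $J=\mathcal J^{(2,2),\tau}$ and
\begin{equation}\label{scoreA}
S_n^{(i)}(\alpha^\star,\lambda^\star)=k^{-1/2}\sum_j\ip{B_i(y_j)}{U_j^{\otimes2}-\E_jU_j^{\otimes2}}.
\end{equation}
To bound the bias, put $\lambda_n:=3\rho_n\Lambda_\star\in\cD_2$. By Proposition \ref{moments} and Lemma \ref{lag},
\[
\mathfrak b_n^{(i)}(\lambda_n)=\frac1k\sum_j\ip{\partial_{\alpha^{(i)}}c(y_j,\alpha^\star,\lambda_n)}{A(x_j)-A(y_j)}+\cO(\Delta)=\cO(\Delta).
\]
The Lipschitz constant of $\mathfrak b_n$ on $\cD_2$ is $O_P(1)$, since $c,e\in\Cp2$. Also $\hat\lambda_n-\lambda_n=O_P(\Delta)$ by Lemma \ref{noise}, because $h\le\Delta$ and $n^{-1}=\rho_n\Delta^2/T$. Hence $\mathfrak b_n(\hat\lambda_n)=O_P(\Delta)$, and the rate for $\hat\alpha_n$ follows.

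\textbf{(Step 2): the drift parameter.} Take $\gamma=\beta$, $\cD_1=\Theta_2$, $\cD_2=\Theta_1$, $z_j=\Delta^{-1/2}U_j$, $\hat\lambda_n=\hat\alpha_n$ and
\[
\ell(x,z;\beta,\alpha)=\ip{A(x,\alpha)^{-1}b(x,\beta)}{z-\tfrac12b(x,\beta)}.
\]
Then $\Delta\sum_j\ell(y_j,z_j;\beta,\hat\alpha_n)$ differs from $\mathbb H_{2,n}(\beta|\hat\alpha_n)$ by a term that does not depend on $\beta$. Again $c,e\in\Cp2$.

Condition (a) holds with $v_n=\sqrt T$, $\mu=b$ and $\delta_n=\sqrt\Delta$, by Proposition \ref{moments}. Condition (b) holds with $\lambda^\star=\alpha^\star$, by Step 1. Condition (c) is (B6), as $\mathbb Y=\mathbb Y_2$. Since $\partial_{\beta^{(i)}}\ell=\ip{A^{-1}\partial_{\beta^{(i)}}b}{z-b}$, we have $J=\mathcal J^{(3,3)}$ and
\begin{equation}\label{scoreB}
S_n^{(i)}(\beta^\star,\alpha^\star)=k^{-1/2}\sum_j\ip{f_i(y_j)}{U_j-\E_jU_j}.
\end{equation}
The same formula and $\E_jz_j-b(y_j)=\cO(\sqrt\Delta)$ give $\sup_{\alpha}\|\mathfrak b_n(\alpha)\|=O_P(\sqrt\Delta)$. The rate for $\hat\beta_n$ follows.
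\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In both steps above, $v_n\mathfrak b_n(\hat\lambda_n)=O_P(\sqrt k\,\Delta)=o_P(1)$. By Proposition \ref{argmax}, the vectors $\mathcal J^{(2,2),\tau}\sqrt k(\hat\alpha_n-\alpha^\star)$ and $\mathcal J^{(3,3)}\sqrt T(\hat\beta_n-\beta^\star)$ therefore equal \eqref{scoreA} and \eqref{scoreB} up to $o_P(1)$. Since $nh^2=k\Delta^2/p\to0$ and $R_0,R_{k-1}=\cO(1)$, \eqref{expLambda} gives
\[
\sqrt n\,\vech(\hat\Lambda_n-\Lambda_\star)=k^{-1/2}\sum_jR_j+o_P(1).
\]
Let $V_n$ be the vector of normalised errors in the theorem, and let $\mathbf u=(u,u_1,u_2)$ be a fixed vector partitioned in the same way. We have shown that $\mathbf u^T\mathcal J^\tau V_n=k^{-1/2}\sum_jZ_j+o_P(1)$, where $Z_j$ is as in Proposition \ref{joint} with $B=\sum_iu_1^{(i)}B_i$ and $f=\sum_iu_2^{(i)}f_i$. These functions belong to $\Cp1$, so
\[
\mathbf u^T\mathcal J^\tau V_n\cl N(0,\mathbf u^T\mathcal I^\tau\mathbf u).
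\]
The Cram\'er--Wold device and the invertibility of $\mathcal J^\tau$ complete the proof.
\end{proof}

\end{document}
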